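# Two-weight $L^p\to L^q$ estimates for non-homogeneous paraproducts: the full range of exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lai and Treil characterized the $L^p(\mu)\to L^p(\nu)$ boundedness of martingale paraproducts, and of their $\ell^s$-valued versions, for arbitrary measures and atomic filtrations. We characterize $L^p(\mu)\to L^q(\nu)$ boundedness by explicit conditions for all $1<p<\infty$, $0<q<\infty$ and $0<s\le\infty$. For $p=q$ we also weaken their hypothesis: the dual test is needed only on one subset of each atom, of any fixed proportion. As a special case we obtain explicit integral conditions for positive dyadic operators when $0<q<1<p$, which solves a problem of Hänninen and Verbitsky in that range. We also answer their second problem, negatively, and close their integrability gap for maximal operators.

## 1. Setting and previous results

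Let $(\mathcal L_n)_{n\in\mathbb Z}$ be countable measurable partitions of a space $X$, with $\mathcal L_{n+1}$ refining $\mathcal L_n$. Their elements are called *atoms*. As in [LT], an atom remembers its generation $n$. Thus $I\subseteq J$ means that $I$ is $J$ or a descendant of $J$.

Let $\mu,\nu$ be measures that are finite on atoms, and put $\langle f\rangle_I=\mu(I)^{-1}\int_I f\,d\mu$. Quotients with zero denominator are taken to be zero.

For each atom $I$, let $b_I$ be a function that vanishes off $I$ and is constant on each child of $I$. For $0<s\le\infty$ put

$$
Sf=\Big(\sum_I|\langle f\rangle_I\,b_I|^s\Big)^{1/s},\qquad
\rho_J=\Big(\sum_{I\subseteq J}|b_I|^s\Big)^{1/s},\qquad
N=\|S\|_{L^p(\mu)\to L^q(\nu)},
$$

with suprema when $s=\infty$. We may and do assume that $b_I=0$ when $\mu(I)=0$.

If $s=2$ and $b_I=\Delta_I^\nu b$ are martingale differences, then $Sf$ is the square function of the paraproduct
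$$\pi_bf=\sum_I\langle f\rangle_I\,\Delta_I^\nu b .$$
For $q>1$, Burkholder's inequality gives $N\approx\|\pi_b\|_{L^p(\mu)\to L^q(\nu)}$. For $q\le1$, $N$ is the norm of $\pi_b$ into the square-function Hardy space $H^q(\nu)$.

If $b_I=\lambda_I\mathbf 1_I$ with $\lambda_I\ge 0$, then $s=1$ gives the positive dyadic operator $T_\lambda$, and $s=\infty$ gives the maximal operator $M_\lambda$.

The best previous results known to me are the following.

* **Paraproducts.** For $p=q$ and $1<s<\infty$, Lai and Treil [LT] proved that one testing condition characterizes boundedness if $p\le s$, and two do if $p>s$. See also Culiuc [Cu] and Lai [La]. For $p\ne q$ in $(1,\infty)$, Hänninen, Lorist and Sinko [HLS] treated Euclidean dyadic paraproducts with Muckenhoupt weights.
* **$T_\lambda$ with $q>1$.** The range $p\le q$ is due to Nazarov, Treil and Volberg [NTV] (for $p=q=2$) and to Lacey, Sawyer and Uriarte-Tuero [LSU]. The range $q<p$ is due to Cascante, Ortega and Verbitsky [COV] and Tanaka [Ta]. A unified treatment is in [HHL].
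* **$T_\lambda$ with $q<1<p$.** The Wolff potential condition characterizes boundedness under an oscillation hypothesis on $\lambda$ [COV]. In general it is sufficient but not necessary. Hänninen and Verbitsky [HV1] characterized boundedness by the existence of auxiliary coefficients, and asked for explicit integral conditions [HV1, Problem 1.4].
* **$M_\lambda$ with $q<p$.** The characterizations for general measures quantify over all subfamilies of cubes or all linearizations [Ve, HHL]. In [HV2] there are an explicit sufficient condition and an explicit necessary condition, separated by an integrability gap.

## 2. Results

**Direct quantities.** Put
$$B=\sup_J\ \mu(J)^{-1/p}\|\rho_J\|_{L^q(\nu)}.$$
For $q<p$, put $r=pq/(p-q)$ and, for $\ell>0$,

$$
A_J(\ell)=\Big(\frac1{\mu(J)}\int_J\rho_J^q\,\min\{1,\rho_J/\ell\}^{(s-q)_+}\,d\nu\Big)^{\frac1{p-q}},
\qquad
U(y)=\sup_{J\ni y}\ \rho_J(y)\,A_J\big(\rho_J(y)\big).
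$$

For $s=\infty$, the truncating factor means $\mathbf 1_{\{\rho_J\ge\ell\}}$. A term in the definition of $U$ is $0$ if $\rho_J(y)=0$, and is $\infty$ if $\rho_J(y)=\infty$.

**Dual quantities.** For $s<p$ and a measurable set $E$, put

$$
\mathcal E_J(E)=\int_J\Big(\sum_{I\subseteq J}\frac{\mathbf 1_I}{\mu(I)}\int_E|b_I|^s\,d\nu\Big)^{\frac p{p-s}}d\mu,
\qquad
W_E=\sum_I|b_I|^s\Big(\frac1{\mu(I)}\int_E\rho_I^s\,d\nu\Big)^{\frac s{p-s}} .
$$

For $T_\lambda$, the function $W_E$ is the usual discrete Wolff potential of $\nu|_E$.

Fix $0<\delta\le1$. For each atom $J$, choose **any** measurable set $E_J\subseteq J$ with $\nu(E_J)\ge\delta\nu(J)$. The choice $E_J=J$ is allowed. Put
$$B_*=\sup_J\ \mathcal E_J(E_J)^{\frac1s-\frac1p}\,\nu(J)^{\frac1q-\frac1s}.$$
If also $q<p$, put
$$\kappa=\frac{s(p-q)}{p-s},\qquad V=\sup_J\ \mathbf 1_J\Big(\frac{\mathcal E_J(E_J)}{\nu(J)}\Big)^{1/\kappa}.$$

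**Theorem 1.** *Let $1<p<\infty$, $0<q<\infty$ and $0<s\le\infty$. The following hold with constants depending only on $p,q,s,\delta$.*

**(a)** *If $p\le q$ and $p\le s$, then $N\approx B$.*

**(b)** *If $s<p\le q$, then $N\approx B+B_*$.*

**(c)** *If $q<p\le s$, then $N^r\approx\int U^q\,d\nu$.*

**(d)** *If $s<q<p$, then $N^r\approx\int U^q\,d\nu+\int V^q\,d\nu$.*

**(e)** *If $q\le s<p$, then*
$$N^r\approx\int U^q\,d\nu+\int_0^\infty\nu\big\{W_{\{U\le t\}}>t^\kappa\big\}\,t^{q-1}\,dt .$$

The five cases cover all exponents. The theorems of [LT] are the case $p=q$, $E_J=J$.

The main new range is $q<\min(p,s)$. To my knowledge, no explicit integral characterization was known there even for $b_I=\lambda_I\mathbf 1_I$. For paraproducts it includes $L^p(\mu)\to L^q(\nu)$ with $1<q<\min(p,2)$. The freedom to choose the sets $E_J$ improves [LT] already for $p=q$. Part (a) is routine and is included for completeness.

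For paraproducts, the second terms in (d) and (e) cannot be dropped. In the example of [LT, §3], $\nu$ is a probability measure and $\nu(J)\rho_J^p\lesssim\mu(J)$, so $U$ is bounded. Yet $Sf=\infty$ $\nu$-a.e. for some $f\in L^p(\mu)$.

Part (e) with $s=1$ solves [HV1, Problem 1.4] for all $0<q<1<p$. That problem also includes the endpoint $L^1(\mu)$, which is not treated here.

The next two results concern dyadic cubes in $\mathbb R^d$ and $b_I=\lambda_I\mathbf 1_I$. The first says that the sufficient condition of [HV2] is also necessary.

**Theorem 2.** *Let $0<q<p$, $1<p<\infty$ and $\rho_J=\sup_{I\subseteq J}\lambda_I\mathbf 1_I$. Then*
$$\|M_\lambda\|_{L^p(\mu)\to L^q(\nu)}^r\approx\int\sup_J\ \mathbf 1_J\,\lambda_J^q\Big(\frac1{\mu(J)}\int_J\rho_J^q\,d\nu\Big)^{\frac q{p-q}}d\nu .$$

For $0<q<1<p$ and $\rho_J=\sum_{I\subseteq J}\lambda_I\mathbf 1_I$, Hänninen and Verbitsky introduced
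$$\mathbf W_\gamma=\sum_J\lambda_J\mathbf 1_J\Big[\frac{\nu(J)}{\mu(J)}\Big(\frac1{\nu(J)}\int_J\rho_J^\gamma\,d\nu\Big)^{1/\gamma}\Big]^{\frac1{p-1}}.$$
They showed that $\int\mathbf W_\gamma^{q(p-1)/(p-q)}d\nu<\infty$ implies boundedness of $T_\lambda$ when $\gamma\ge1$. They asked whether some $\gamma\in[q,1)$ suffices [HV1, Problem 1.5]. None does.

**Theorem 3.** *Let $0<q<1<p<\infty$, and let $\nu$ be Lebesgue measure on $\mathbb R$. There are a locally finite measure $\mu$ and coefficients $\lambda$ such that $\int\mathbf W_\gamma^{q(p-1)/(p-q)}d\nu<\infty$ for every $0<\gamma<1$, but $T_\lambda:L^p(\mu)\to L^q(\nu)$ is unbounded.*

The key step is Lemma 5, a greedy construction of a single test family, similar in spirit to dual-fitting arguments for covering problems. Sufficiency uses principal atoms and level sets, in the tradition of Sawyer [Sa] and of good-$\lambda$ inequalities.

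## 3. Reductions

Assume $b_I\ge0$. For a family $x=(x_I)$ of nonnegative numbers, put
$$Tx=\Big(\sum_I(x_Ib_I)^s\Big)^{1/s},\qquad x^*=\sup_Ix_I\mathbf 1_I .$$
As in [HV1], let $\mathcal N$ be the least constant in
$$\|Tx\|_{L^q(\nu)}\le\mathcal N\,\|x^*\|_{L^p(\mu)}.$$
For $p>1$ we have $\mathcal N\le N\le p'\mathcal N$. The first inequality follows by taking $f=x^*$. The second follows by taking $x_I=|\langle f\rangle_I|$ and using Doob's inequality.

We prove Theorem 1 with $\mathcal N$ in place of $N$, for all $0<p<\infty$.

If $s<\infty$, replace $(b_I,p,q,s)$ by $(b_I^s,p/s,q/s,1)$. This raises $\mathcal N,\rho_J,B,B_*,U,V$ to the power $s$. It divides $r$ and $\kappa$ by $s$, and leaves $\mathcal E_J$ and $W_E$ unchanged. After the substitution $t\mapsto t^s$ in (e), all five assertions are preserved. So **we assume from now on that $s=1$ or $s=\infty$**.

Write $\oplus$ for the sum if $s=1$ and for the maximum if $s=\infty$. When $s=1$, we have $\kappa=(p-q)/(p-1)$.

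For $q<p$, the definition of $A_J$ gives
$$\int_{\{\rho_J\ge\ell\}}\rho_J^q\,d\nu\le A_J(\ell)^{p-q}\mu(J).\tag{1}$$
If also $s=1$ and $q\le1$, it gives
$$\int_{\{\rho_J\le\ell\}}\rho_J\,d\nu\le\ell^{1-q}A_J(\ell)^{p-q}\mu(J).\tag{2}$$

**Lemma 4.** *Let $q<p$ and $a,t>0$. For every atom $J$,*
$$\int_{\{a\rho_J>U\}}(a\rho_J)^q\,d\nu\le a^p\mu(J).\tag{3}$$
*If $s=1$ and $p\le1$, then also*
$$\int_{\{U\le t,\ a\rho_J\le t\}}a\rho_J\,d\nu\le t^{1-q}a^p\mu(J).\tag{4}$$

*Proof.* Let $y$ lie in the domain of integration in (3), and put $\ell=\rho_J(y)$. Then $0<\ell<\infty$ and $A_J(\ell)<a$. By (1),
$$\int_{\{\rho_J\ge\ell\}}\rho_J^q\,d\nu\le a^{p-q}\mu(J).$$
The domain is covered by an increasing sequence of such sets $\{\rho_J\ge\ell\}$, so (3) follows.

Now let $y$ lie in the domain in (4), with $\ell=\rho_J(y)>0$. Then $A_J(\ell)\le t/\ell$ and $\ell\le t/a$. By (2),
$$\int_{\{\rho_J\le\ell\}}\rho_J\,d\nu\le\ell^{1-p}t^{p-q}\mu(J)\le a^{p-1}t^{1-q}\mu(J).$$
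Again take an increasing union. ∎

## 4. Necessity

Assume $\mathcal N<\infty$. Taking $x_I=1$ for $I\subseteq J$ and $x_I=0$ otherwise gives $B\le\mathcal N$. In particular, every $\rho_J$ is finite $\nu$-a.e.

### 4.1. A greedy test family

Let $\mathcal Q$ be a finite set of atoms of positive $\mu$-measure. Call $(b_I)$ a *finite system on $\mathcal Q$* if every $b_I$ is bounded and $b_I=0$ for $I\notin\mathcal Q$.

Given $x$, the function $\bigoplus_{I\supsetneq J}x_Ib_I$ is constant on $J$, because each $b_I$ is constant on the children of $I$. Denote this constant by $u_J$.

**Lemma 5.** *Let $q<p$, and let $(b_I)$ be a finite system on $\mathcal Q$. There is a family $x$ such that $v=Tx$ satisfies $\int v^q\,d\nu\lesssim\mathcal N^r$ and, for every $J\in\mathcal Q$,*
$$v\ge\max\{u_J,\ x_J\rho_J\}\quad\text{on }J,\tag{5}$$
$$A_J(\ell)\lesssim x_J+u_J/\ell\quad\text{for all }\ell>0.\tag{6}$$

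*Proof.* Start with $x=0$, and visit the atoms of $\mathcal Q$ in order of nondecreasing generation. The procedure below maintains two properties. When $J$ is visited, the values $x_I$ with $I\supsetneq J$ are final, so $u_J$ is final. Also, all $x_I$ with $I\in\mathcal Q$, $I\subseteq J$, have a common value $c$.

On visiting $J$, put
$$G_J(a)=\int_J\big[(u_J\oplus a\rho_J)^q-u_J^q\big]\,d\nu .$$
This function is continuous, nondecreasing, zero at $0$, and $O(a^q)$ at infinity. Since $q<p$, there is a largest $a_J\ge0$ with $G_J(a_J)\ge a_J^p\mu(J)$.

If $a_J>2c$, call $J$ *selected* and reset $x_I=a_J$ for all $I\in\mathcal Q$ with $I\subseteq J$. Otherwise change nothing.

The final family satisfies $x_I\ge x_J$ for $I\subseteq J$ in $\mathcal Q$, which gives (5). It also satisfies $a_J\le2x_J$, so
$$G_J(a)\le a^p\mu(J)\qquad\text{for all }a>2x_J.\tag{7}$$

*The integral bound.* Let $\theta=2^{-\min(q,1)}$. For $u,z\ge0$,
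$$(u\oplus z/2)^q-u^q\le\theta\big[(u\oplus z)^q-u^q\big].$$
If $s=1$ and $q\ge1$, this is convexity in $z$. In the other cases, $(u\oplus z)^q-u^q$ is nonincreasing in $u$, and the left side equals $2^{-q}[(2u\oplus z)^q-(2u)^q]$.

Consequently, selecting $J$ increases $\int(Tx)^q\,d\nu$ by
$$G_J(a_J)-G_J(c)\ge(1-\theta)\,G_J(a_J)\ge(1-\theta)\,a_J^p\mu(J).$$
Summing over the selected atoms, we get
$$\|x^*\|_{L^p(\mu)}^p\le\sum_{J\text{ selected}}a_J^p\mu(J)\lesssim\int v^q\,d\nu .$$
Hence $\int v^q\,d\nu\lesssim\mathcal N^q\big(\int v^q\,d\nu\big)^{q/p}$. The integral is finite, so it is $\lesssim\mathcal N^r$.

*Proof of (6).* For $t>0$, $0\le u\le t/2$ and $z\ge0$,
$$z^q\min\{1,z/t\}^{(s-q)_+}\lesssim(u\oplus z)^q-u^q.\tag{8}$$
Indeed, if $z\ge t$, the right side is at least $(1-2^{-q})z^q$. If $z<t$, there are three cases:

* for $s=\infty$, the left side vanishes;
* for $s=1$ and $q\ge1$, the right side is at least $z^q$;
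* for $s=1$ and $q<1$, the right side is at least $qz(2t)^{q-1}$, and the left side is $zt^{q-1}$.

Take any $a>2x_J+2u_J/\ell$. Apply (8) with $u=u_J$, $z=a\rho_J$ and $t=a\ell$, integrate over $J$, and use (7). This gives $a^qA_J(\ell)^{p-q}\lesssim a^p$. Thus $A_J(\ell)\lesssim a$, which proves (6). ∎

### 4.2. Necessity of the condition on $U$

Let $q<p$. Choose finite sets $\mathcal Q_n$ increasing to $\{I:\mu(I)>0\}$. Put $b_I^{(n)}=\min(b_I,n)$ for $I\in\mathcal Q_n$, and $b_I^{(n)}=0$ otherwise. These finite systems have norm at most $\mathcal N$, and $\rho_J^{(n)}\uparrow\rho_J$.

Let $v_n$ be the function given by Lemma 5 for $b^{(n)}$, and put $\bar v=\liminf v_n$. By Fatou's lemma,
$$\int\bar v^{\,q}\,d\nu\lesssim\mathcal N^r.\tag{9}$$

Let $0<\ell_0<\ell\le\rho_J(y)$, with $\ell<\infty$. For large $n$ we have $J\in\mathcal Q_n$ and $\ell_0\le\rho_J^{(n)}(y)$. Then (5) and (6) give $\ell_0A_J^{(n)}(\ell_0)\lesssim v_n(y)$. By monotone convergence, $\lim_nA_J^{(n)}(\ell_0)\ge A_J(\ell)$. Letting $n\to\infty$ and then $\ell_0\uparrow\ell$, we obtain
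$$\ell A_J(\ell)\lesssim\bar v(y)\qquad\text{for all finite }\ell\text{ with }0<\ell\le\rho_J(y).\tag{10}$$
In particular $U\lesssim\bar v$ $\nu$-a.e. By (9), $\int U^q\,d\nu\lesssim\mathcal N^r$.

### 4.3. Necessity of the second condition in (e)

Here $s=1$ and $q\le1<p$. Fix $t>0$ and put $E=\{U\le t\}$, where $U$ belongs to the original system. Fix $n$, and let $x$ and $u_J$ be as in Lemma 5 for $b^{(n)}$.

Suppose that $v_n(y)<t$ and $y\in J\in\mathcal Q_n$. Then $u_J<t$ by (5). Take $a>x_J$ and $\ell=t/a$. By (6), $A_J^{(n)}(\ell)\lesssim a$, so (2) gives
$$\int_{\{\rho_J^{(n)}\le\ell\}}\rho_J^{(n)}\,d\nu\lesssim t^{1-q}a^{p-1}\mu(J).$$
On $E\cap\{\rho_J^{(n)}>2^k\ell\}$ we have $2^{-k}a\rho_J>U$. Hence (3) gives
$$\int_{E\cap\{\rho_J^{(n)}>\ell\}}\rho_J^{(n)}\,d\nu\le\sum_{k\ge0}(2^{k+1}\ell)^{1-q}(2^{-k}a)^{p-q}\mu(J)\lesssim t^{1-q}a^{p-1}\mu(J).$$
The series converges because $p>1$.

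Add the two bounds and let $a\downarrow x_J$. Since $(1-q)/(p-1)=\kappa-1$, we get
$$\Big(\frac1{\mu(J)}\int_E\rho_J^{(n)}\,d\nu\Big)^{\frac1{p-1}}\lesssim t^{\kappa-1}x_J .$$
Multiplying by $b_J^{(n)}(y)$ and summing over $J$ yields $W_E^{(n)}(y)\lesssim t^{\kappa-1}v_n(y)$.

Now $W_E^{(n)}\uparrow W_E$. If $\bar v(y)<t$, pass to a subsequence along which $v_n(y)\to\bar v(y)$. This gives $W_E(y)\lesssim t^{\kappa-1}\bar v(y)$. Therefore, for some constant $C\ge1$,
$$\{W_{\{U\le t\}}>t^\kappa\}\subseteq\{C\bar v\ge t\}.$$
Integrating against $t^{q-1}dt$ and using (9) bounds the second term in (e) by a constant times $\mathcal N^r$.

### 4.4. Necessity of the dual conditions in (b) and (d)

This is a standard duality argument; compare [HHL]. Here $s=1$ and $p,q>1$. The positive operator $f\mapsto\sum_I\langle f\rangle_Ib_I$ has norm at most $p'\mathcal N$. So its adjoint
$$T^*g=\sum_I\frac{\mathbf 1_I}{\mu(I)}\int b_Ig\,d\nu$$
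maps $L^{q'}(\nu)$ to $L^{p'}(\mu)$ with the same bound. Since $\mathcal E_J(E_J)\le\|T^*\mathbf 1_J\|_{L^{p'}(\mu)}^{p'}$, we get $B_*\le p'\mathcal N$.

Now let $q<p$. Put $D_J=\mathcal E_J(E_J)/\nu(J)<\infty$, and fix a finite set $\mathcal Q$ of atoms with $D_J>0$. Let $\mathcal G$ consist of the maximal atoms of $\mathcal Q$ and, recursively for each $G\in\mathcal G$, the maximal $J\subseteq G$ in $\mathcal Q$ with $D_J>2D_G$. Then
$$D:=\max_{G\in\mathcal G}D_G\mathbf 1_G\ \ge\ \tfrac12\max_{J\in\mathcal Q}D_J\mathbf 1_J .$$

Let $\alpha=1/(q'-p')$, so that $\alpha q'=\alpha p'+1=q/\kappa$. By geometric growth, $g=\sum_GD_G^\alpha\mathbf 1_G\lesssim D^\alpha$. Hence
$$\int D^{q/\kappa}d\nu\le\sum_GD_G^{\alpha p'}\mathcal E_G(E_G)\le\|T^*g\|_{L^{p'}(\mu)}^{p'}\lesssim\mathcal N^{p'}\Big(\int D^{q/\kappa}d\nu\Big)^{p'/q'}.$$
Since $1/p'-1/q'=1/r$, this gives $\int D^{q/\kappa}d\nu\lesssim\mathcal N^r$. Letting $\mathcal Q$ increase, we obtain $\int V^q\,d\nu\lesssim\mathcal N^r$.

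## 5. Sufficiency

Assume that the right side of the relevant assertion is finite. By monotone convergence, it suffices to estimate $Tx$ when $\mathcal Q=\{I:x_I>0\}$ is finite and consists of atoms of positive $\mu$-measure. In this section $\|\cdot\|$ denotes the $L^q(\nu)$ quasi-norm.

### 5.1. Principal atoms, and part (a)

Let $\mathcal F$ consist of the maximal atoms of $\mathcal Q$ and, recursively for each $F\in\mathcal F$, the maximal $I\subseteq F$ in $\mathcal Q$ with $x_I>2x_F$. For $I\in\mathcal Q$, let $\pi I$ be the smallest member of $\mathcal F$ containing $I$. Put

$$
h_F=x_F\bigoplus_{I\in\mathcal Q,\ \pi I=F}b_I,\qquad
v=\bigoplus_{F\in\mathcal F}h_F,\qquad
m=\max_{F\in\mathcal F}x_F\rho_F,\qquad
\Lambda=\sum_{F\in\mathcal F}x_F^p\mu(F).
$$

Then $Tx\le2v$ and $h_F\le x_F\rho_F\le m$. Since $x_F$ grows geometrically along chains, $\Lambda\lesssim\|x^*\|_{L^p(\mu)}^p$.

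If $p\le q$, Minkowski's inequality in $L^{q/p}(\nu)$ gives
$$\|m\|\le\Big\|\Big(\sum_F(x_F\rho_F)^p\Big)^{1/p}\Big\|\le B\Lambda^{1/p}.\tag{11}$$
If also $p\le s$, the middle function dominates $v$. This proves (a).

If $q<p$, then $m^q\le U^q+\sum_F(x_F\rho_F)^q\mathbf 1_{\{x_F\rho_F>U\}}$. By (3),
$$\|m\|^q\le\|U\|^q+\Lambda.\tag{12}$$
In either case $\|v\|<\infty$, because $v\le(\#\mathcal F)\,m$.

In (c), (d) and (e), let $R$ denote the right side of the assertion. It suffices to prove
$$\|v\|^q\lesssim R+\Lambda.\tag{13}$$
Indeed, for any $R_1>R$ we may scale $x$ so that $\|x^*\|_{L^p(\mu)}^p=R_1$. Then (13) gives $\|Tx\|\lesssim R_1^{1/q}=R_1^{1/r}\|x^*\|_{L^p(\mu)}$.

For $s=\infty$ we have $v\le m$, so (12) proves (c). From now on $s=1$.

### 5.2. Level sets

For $F\in\mathcal F$, the function $\sum_{F'\in\mathcal F,\,F'\supsetneq F}h_{F'}$ is constant on $F$, because only terms $b_I$ with $I\supsetneq F$ contribute there. Call this constant $\tau_F$. Fix $\varepsilon>0$, and for $t>0$ put

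$$
\mathcal F_t=\{F\in\mathcal F:\ t<\tau_F\le(1+2\varepsilon)t\},\qquad
v_t=\sum_{F\in\mathcal F_t}h_F,\qquad
\Lambda_t=\sum_{F\in\mathcal F_t}x_F^p\mu(F).
$$

Every $F\in\mathcal F_t$ is contained in $\{v>t\}$. Also
$$\int_0^\infty\Lambda_t\,\frac{dt}t\le\log(1+2\varepsilon)\,\Lambda.\tag{14}$$

We claim that
$$\{v>(1+2\varepsilon)t,\ m\le\varepsilon t\}\subseteq\{v_t>\varepsilon t\}.\tag{15}$$
Let $y$ lie in the left side, and let $F_1\supsetneq\dots\supsetneq F_k$ be the members of $\mathcal F$ containing $y$. The sequence
$$0=\tau_{F_1},\ \tau_{F_2},\ \dots,\ \tau_{F_k},\ v(y)$$
has increments $h_{F_j}(y)\le\varepsilon t$. Its first term above $t$ is therefore at most $(1+\varepsilon)t$. From that term to the first term above $(1+2\varepsilon)t$, every increment comes from a member of $\mathcal F_t$. This proves (15).

### 5.3. Part (c)

Here $q<p\le1$. Take $\varepsilon=1$. By (4),
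$$\int_{\{U\le t,\ m\le t\}}v_t\,d\nu\le t^{1-q}\Lambda_t .$$
So (15) and Chebyshev's inequality give
$$\nu\{v>3t\}\le\nu\{m>t\}+\nu\{U>t\}+t^{-q}\Lambda_t .$$
Integrate against $t^{q-1}dt$ and use (12) and (14). This gives (13).

### 5.4. Part (e)

Here $q\le1<p$. Take $\varepsilon=1$, fix $t$, and put
$$E=\{U\le t\},\qquad \omega_I=\frac1{\mu(I)}\int_E\rho_I\,d\nu .$$
Split $v_t=\sum_{\pi I\in\mathcal F_t}x_{\pi I}b_I$ as $v_t'+v_t''$, where $v_t'$ contains the terms with
$$\omega_I\le(2x_{\pi I})^{p-1}t^{1-q}.\tag{16}$$

Fix $F\in\mathcal F_t$, and let $I_1,I_2,\dots$ be the maximal atoms with $\pi I=F$ that satisfy (16). They are disjoint subsets of $F$. The part of $v_t'$ belonging to $F$ is at most $x_F\sum_j\rho_{I_j}$. Its integral over $E$ is therefore at most
$$x_F\sum_j\omega_{I_j}\mu(I_j)\le2^{p-1}t^{1-q}x_F^p\mu(F).$$
Hence $\int_Ev_t'\,d\nu\le2^{p-1}t^{1-q}\Lambda_t$.

If (16) fails, then $x_{\pi I}\le\frac12t^{1-\kappa}\omega_I^{1/(p-1)}$. Thus $v_t''\le\frac12t^{1-\kappa}W_E$, and so $v_t''\le t/2$ wherever $W_E\le t^\kappa$. By (15) and Chebyshev's inequality for $v_t'$,
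$$\nu\{v>3t\}\le\nu\{m>t\}+\nu\{U>t\}+\nu\{W_{\{U\le t\}}>t^\kappa\}+2^pt^{-q}\Lambda_t .$$
Integrate against $t^{q-1}dt$ and use (12) and (14). This gives (13).

### 5.5. Parts (b) and (d)

Here $p,q>1$. Choose $\varepsilon$ so that $(1+2\varepsilon)^{-q}=1-\delta/2$, and write $\phi(t)=\nu\{v>t\}$. Let $\mathcal J_t$ be the set of maximal members of $\mathcal F_t$. These atoms are disjoint, $v_t$ vanishes outside their union, and $\sum_{J\in\mathcal J_t}\nu(J)\le\phi(t)$.

The function $f_t=\max_{F\in\mathcal F_t}x_F\mathbf 1_F$ satisfies $\|f_t\|_{L^p(\mu)}^p\le\Lambda_t$. For $J\in\mathcal J_t$, Hölder's inequality gives
$$\int_{E_J}v_t\,d\nu\le\sum_{I\subseteq J}\langle f_t\rangle_I\int_{E_J}b_I\,d\nu\le\|f_t\mathbf 1_J\|_{L^p(\mu)}\,\mathcal E_J(E_J)^{1/p'}.$$
Also $\nu(J\setminus E_J)\le(1-\delta)\nu(J)$. So for any subfamily $\mathcal J\subseteq\mathcal J_t$, (15) yields

$$
\phi\big((1+2\varepsilon)t\big)\le\nu\{m>\varepsilon t\}+(1-\delta)\phi(t)+\sum_{J\in\mathcal J_t\setminus\mathcal J}\nu(J)
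+\frac{\Lambda_t^{1/p}}{\varepsilon t}\Big(\sum_{J\in\mathcal J}\mathcal E_J(E_J)\Big)^{1/p'}.\tag{17}
$$

We integrate (17) against $qt^{q-1}dt$. The left side becomes $(1-\delta/2)\|v\|^q$. The second term on the right becomes $(1-\delta)\|v\|^q$ and is absorbed.

**Part (b).** Take $\mathcal J=\mathcal J_t$. Since $p'\ge q'$,
$$\Big(\sum_{J\in\mathcal J}\mathcal E_J(E_J)\Big)^{1/p'}\le B_*\,\phi(t)^{1/q'}.$$
Since $\Lambda_t\le\Lambda$ and $q\ge p$, (14) gives $\int_0^\infty\Lambda_t^{q/p}\,dt/t\lesssim\Lambda^{q/p}$. By (11) and Hölder's inequality,
$$\|v\|^q\lesssim\|m\|^q+B_*\int_0^\infty\Lambda_t^{1/p}\big(t^q\phi(t)\big)^{1/q'}\frac{dt}t\lesssim B^q\Lambda^{q/p}+B_*\Lambda^{1/p}\|v\|^{q-1}.$$
Hence $\|v\|\lesssim(B+B_*)\Lambda^{1/p}$.

**Part (d).** Take $\mathcal J=\{J\in\mathcal J_t:\ \mathcal E_J(E_J)\le t^\kappa\nu(J)\}$. The other members of $\mathcal J_t$ lie in $\{V>t\}$. Since $q-1+\kappa/p'=q/p'$, we get
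$$\|v\|^q\lesssim\|m\|^q+\|V\|^q+\int_0^\infty\Lambda_t^{1/p}\big(t^q\phi(t)\big)^{1/p'}\frac{dt}t\lesssim R+\Lambda+\Lambda^{1/p}\|v\|^{q/p'},$$
by (12), (14) and Hölder's inequality. Young's inequality now gives (13).

This completes the proof of Theorem 1. ∎

## 6. Proofs of Theorems 2 and 3

*Proof of Theorem 2.* The inequality $\lesssim$ is exactly [HV2, Proposition 2.1(i)]. For the converse, take $s=\infty$ and $\lambda_J>0$. Since $\rho_J\ge\lambda_J$ on $J$,
$$A_J(\lambda_J)^{p-q}=\frac1{\mu(J)}\int_J\rho_J^q\,d\nu .$$
By (10) with $\ell=\lambda_J$, the integrand in Theorem 2 is $\lesssim\bar v^{\,q}$. Now apply (9). ∎

*Proof of Theorem 3.* We first construct a finite example on $[0,1)$.

Fix an integer $K\ge1$, and put $M=2^K$ and $L=2M$. For a dyadic interval $F$, let $F^k$ be its leftmost dyadic subinterval of length $2^{-k}|F|$. Let $\mathcal H_0=\{[0,1)\}$. Obtain $\mathcal H_{n+1}$ by cutting each $F\in\mathcal H_n$ into $M$ equal intervals and discarding $F^K$.

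For $0\le n<M$ and $F\in\mathcal H_n$, set
$$d\mu=ML^{-np}\,dy\ \text{ on }F^K,\qquad f=L^n\ \text{ on }F^K,\qquad\lambda_{F^k}=2^kL^{-n}\quad(0\le k<K).$$
Elsewhere $\mu$, $f$ and $\lambda$ are zero. The intervals $F^K$ are pairwise disjoint, so $\|f\|_{L^p(\mu)}^p\le M$. Summing a geometric series gives
$$L^{-np}|F|\le\mu(F^k)\le2L^{-np}|F|.$$
Hence $\langle f\rangle_{F^k}\ge L^n/2$. It follows that $T_\lambda f\ge Y/2$, where
$$Y=\sum_{n<M}Y_n,\qquad Y_n=\sum_{F\in\mathcal H_n}\sum_{k<K}2^k\mathbf 1_{F^k}\le M .$$

*The operator norm.* We have $\int Y_n=K(1-1/M)^n\in[K/4,K]$, and so $\int Y_n^2\le MK$. For $n<n'$, the function $Y_n$ is constant on each member of $\mathcal H_{n'}$, so $\int Y_nY_{n'}\le K^2$. Therefore
$$MK/4\le\int Y\le MK,\qquad\int Y^2\le2(MK)^2 .$$
Hölder's inequality between the exponents $q<1<2$ gives $\|Y\|_{L^q}\gtrsim MK$. Thus
$$\|T_\lambda\|_{L^p(\mu)\to L^q(\nu)}\gtrsim M^{1/p'}K.\tag{18}$$

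*The potentials.* Let $F\in\mathcal H_n$ and $k<K$. Since $M\sum_{i\ge1}L^{-i}\le1$,
$$\rho_{F^k}\le L^{-n}\Big(1+\sum_{k\le j<K}2^j\mathbf 1_{F^j}\Big).$$
For $0<\gamma<1$ it follows that
$$\frac1{|F^k|}\int_{F^k}\rho_{F^k}^\gamma\le L^{-n\gamma}\Big(1+\sum_{j\ge k}2^{j\gamma}2^{k-j}\Big)\lesssim_\gamma\big(2^kL^{-n}\big)^\gamma .$$
Also $\nu(F^k)/\mu(F^k)\le2^{-k}L^{np}$. So the term of $\mathbf W_\gamma$ indexed by $F^k$ is $\lesssim_\gamma2^k\mathbf 1_{F^k}$, and $\mathbf W_\gamma\lesssim_\gamma Y$. Put $\eta=q(p-1)/(p-q)<1$. By Jensen's inequality,
$$\int\mathbf W_\gamma^\eta\,d\nu\lesssim_\gamma(MK)^\eta.\tag{19}$$

*Gluing.* Multiply $\lambda$ by $c=M^{-1/p'}K^{-1+1/(2p)}$. This multiplies $\mathbf W_\gamma$ by $c^{p'}$, so (18) and (19) become
$$\|T_\lambda\|_{L^p(\mu)\to L^q(\nu)}\gtrsim K^{\frac1{2p}},\qquad\int\mathbf W_\gamma^\eta\,d\nu\lesssim_\gamma K^{-\frac q{2(p-q)}} .$$
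For each $j\ge1$, place the example with $K=2^j$ on $[j,j+1)$. The examples do not interact, and the resulting measure $\mu$ is locally finite. The integrals of $\mathbf W_\gamma^\eta$ are summable in $j$ for every $0<\gamma<1$, while the operator norms tend to infinity. ∎
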